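\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\ph}[5]{{}_{#1}\phi_{#2}\!\left(\left.\begin{matrix}#3\\#4\end{matrix}\,\right|q,#5\right)}
\newcommand{\kum}[3]{{}_1F_1\!\left(\left.\begin{matrix}#1\\#2\end{matrix}\,\right|#3\right)}

\title{Addition Theorems Via the Symmetry of a Hankel Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the addition theorem of Ismail and Zeng for the big
$q$-Jacobi functional. The same proof gives their addition theorems for the
little $q$-Jacobi functional and for confluent hypergeometric functions. All
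three follow from the triangular factorization of one Hankel matrix. One factor
is read off from the zeros and poles of a family of rational functions, and the
other is then forced by the symmetry of the matrix.
\end{abstract}

\noindent{\it Mathematics Subject Classification} Primary 33D15, 33C15,
Secondary 33D45, 15A23.

\noindent{\it Keywords} Addition theorems, Hankel matrices, rational
interpolation, little and big $q$-Jacobi polynomials, confluent hypergeometric
functions.

\section{Introduction}

An addition theorem of Stieltjes--Rogers type separates the variables in a
function of $s+t$ by means of a series
\begin{equation}\label{eq:type}
Q_0(s+t)=\sum_{j=0}^\infty h_j\,Q_j(t)\,Q_j(s),\qquad Q_j(t)=\frac{t^j}{j!}+\cdots .
\end{equation}
Every continued $J$-fraction gives such a series \cite[Section 53]{Wal}. Ismail
and Zeng \cite{IZ} gave two $q$-analogues of \eqref{eq:type} and worked out the
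terms for a number of families of orthogonal polynomials. For the big $q$-Jacobi
polynomials they obtained
\begin{equation}\label{eq:main}
\begin{gathered}
\frac{(-qas;q)_\infty}{(-s;q)_\infty}\,
\ph{3}{2}{qa,\ qab/c,\ -s/t}{abq^2,\ -qas}{qct}\\
=\sum_{j=0}^\infty
\frac{(-acst)^jq^{j(j+1)}(aq,bq,cq,abq/c;q)_j}
{(q,abq^{j+1};q)_j\,(abq^2;q)_{2j}}\\
\times\ph{2}{1}{aq^{j+1},\ abq^{j+1}/c}{abq^{2j+2}}{qct}
\ph{2}{1}{aq^{j+1},\ cq^{j+1}}{abq^{2j+2}}{-s}.
\end{gathered}
\end{equation}
We have written $1/(abq^{j+1};q)_j$ for their $(abq;q)_j/(abq;q)_{2j}$.

The existence of the expansion \eqref{eq:type} is classical, and both it and its
$q$-analogues take only a few lines to prove, as we recall in Section 2. The work
in \cite{IZ} lies in the explicit formulas. We take as its main theorem the most
general of the hypergeometric ones, Theorem 4.3, which consists of
\eqref{eq:main} and the identification of its terms. We prove this theorem in
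full, together with Theorem 3.1 (the ${}_1F_1$ addition theorem) and Theorem 4.2
(the little $q$-Jacobi case) of \cite{IZ}. These are Theorems \ref{thm:big},
\ref{thm:kummer} and \ref{thm:little} below. The further examples in Sections
4.5--8 of \cite{IZ} are not treated here.

There are two earlier routes to these formulas. The proof of \eqref{eq:main} in
\cite{IZ} starts from the recurrence coefficients and the Rodrigues formula of
the polynomials. It then uses $q$-integration by parts, two limiting cases of a
three-term ${}_3\phi_2$ transformation, and a ${}_2\phi_1$ transformation. The
older route is that of Burchnall and Chaundy \cite{BC} and of Jackson \cite{Jac}.
It leads to an identity between coefficients which is a case of Dougall's
${}_5F_4$ sum or of Rogers' ${}_6\phi_5$ sum. That sum must be quoted, or else
verified, for instance by induction and telescoping \cite{Bha}. The Hankel matrix
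behind the identity was also studied by Ishikawa, Tagawa and Zeng \cite{ITZ}, who
used lattice paths, Heine's contiguous relations and basic hypergeometric series.

Our proof of the coefficient identity, in Section 3, uses no summation theorem,
contiguous relation or telescoping certificate, and the answer need not be known
in advance. It uses the equation $\mu_{k+l}=\mu_{l+k}$ and the value of a
polynomial at one point. Each addition theorem then follows by multiplying by two
sequences of weights and summing. The identities are all known, and only the
proof is offered as new. The sources of its ingredients are given in Remarks
\ref{rem:credit} and \ref{rem:big}.

Our notation is that of \cite{GR}, and $0<|q|<1$. To put the left-hand sides in
closed form we use the two forms of the $q$-binomial theorem and the
$q$-Chu--Vandermonde sum \cite[(II.3), (II.4), (II.7)]{GR},
\begin{gather}
\sum_{n=0}^\infty\frac{(w;q)_n}{(q;q)_n}z^n=\frac{(wz;q)_\infty}{(z;q)_\infty},
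\qquad |z|<1,\label{eq:qbin}\\
\sum_{k+m=n}\frac{q^{\binom m2}t^ks^m}{(q;q)_k(q;q)_m}
=\frac{t^n(-s/t;q)_n}{(q;q)_n},\label{eq:finbin}\\
\sum_{m=0}^l\gauss lm q^{\binom m2}(-D)^m\frac{(B;q)_m}{(BD;q)_m}
=\frac{(D;q)_l}{(BD;q)_l}.\label{eq:chu}
\end{gather}
The total mass of the big $q$-Jacobi weight is given by the Andrews--Askey
integral \cite{AA}, \cite[(2.10.20)]{GR},
\begin{equation}\label{eq:AA}
\int_y^z\frac{(qx/y,qx/z;q)_\infty}{(\xi x,\eta x;q)_\infty}\,d_qx
=\frac{z(1-q)\,(q,y/z,qz/y,\xi\eta yz;q)_\infty}{(\xi y,\xi z,\eta y,\eta z;q)_\infty},
\end{equation}
valid when no denominator vanishes. It serves only to connect \eqref{eq:main}
with that weight, and is not used to prove \eqref{eq:main}.

\section{Preliminaries}

Let $\LL$ be a linear functional on $\mathbb C[x]$ with $\LL(1)=1$. Assume that
it is regular, so that it has monic orthogonal polynomials $P_j$ with
$h_j=\LL(P_j^2)\ne0$. Write $x^n=\sum_jH_{j,n}P_j(x)$. Orthogonality gives
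Stieltjes' convolution identity
\begin{equation}\label{eq:stieltjes}
\LL(x^{k+l})=\sum_jh_jH_{j,k}H_{j,l}.
\end{equation}
Multiplying by $t^ks^l/k!\,l!$ and summing gives \eqref{eq:type}. The multipliers
\[
\frac{q^{\binom l2}t^ks^l}{(q;q)_k(q;q)_l}
\qquad\text{and}\qquad
\frac{t^ks^l}{(q;q)_k(q;q)_l}\quad(\text{with }st=qts)
\]
give the two $q$-analogues \cite[Theorems 4.1 and 4.4]{IZ}. Comparing
coefficients reverses each of these steps. All this is standard, see also
\cite[Section 9]{Sok}. The functions that occur in the $q$-analogues are
\[
Q_j(t;q)=\sum_{n\ge j}H_{j,n}\frac{t^n}{(q;q)_n},\qquad
\widetilde Q_j(t;q)=\sum_{n\ge j}H_{j,n}\frac{q^{\binom n2}t^n}{(q;q)_n}.
\]
By Euler's two expansions, they are characterized as formal power series in $t$ by
\begin{equation}\label{eq:Qdef}
\frac1{(xt;q)_\infty}=\sum_jQ_j(t;q)P_j(x),\qquad
(-xt;q)_\infty=\sum_j\widetilde Q_j(t;q)P_j(x).
\end{equation}

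We shall use \eqref{eq:stieltjes} in the opposite direction, recovering the
expansion coefficients from a factorization. Call an array $U_{j,k}$
unitriangular if $U_{j,j}=1$ and $U_{j,k}=0$ for $j>k$.

\begin{lem}\label{lem:gram}
Let $p_k$ and $r_k$ have degree $k$ and leading coefficients $1$ and $\rho_k$. If
$\LL(p_kr_l)=\sum_jd_jU_{j,k}V_{j,l}$ with $U$ and $V$ unitriangular, then
\[
p_k=\sum_jU_{j,k}P_j,\qquad r_l=\sum_jV_{j,l}\,\rho_jP_j,\qquad h_j=d_j/\rho_j .
\]
\end{lem}

\begin{proof}
Define polynomials $S_j$ and $R_j$ by $p_k=\sum_jU_{j,k}S_j$ and
$r_l=\sum_jV_{j,l}R_j$. They have degree $j$ and leading coefficients $1$ and
$\rho_j$. Since $U$ and $V$ are invertible, the hypothesis says that
$\LL(S_iR_j)=d_j\delta_{i,j}$. Thus $S_j$ and $R_j$ are orthogonal to all
polynomials of lower degree, so $S_j=P_j$ and $R_j=\rho_jP_j$.
\end{proof}

\section{A Convolution Identity}

Let $A,C\in\mathbb C$ with $C\notin\{1,q^{-1},q^{-2},\dots\}$, and put
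\begin{equation}\label{eq:defs}
\begin{gathered}
\mu_n=\frac{(A;q)_n}{(C;q)_n},\qquad
E_{j,k}=\gauss kj\frac{(Aq^j;q)_{k-j}}{(Cq^{2j};q)_{k-j}},\\
\Lambda_j=\frac{A^jq^{j(j-1)}(q,A,C/A;q)_j}{(Cq^{j-1};q)_j(C;q)_{2j}}.
\end{gathered}
\end{equation}
Here $E_{j,k}=0$ for $j>k$, and $A^j(C/A;q)_j$ is read as a polynomial in $A$.

\begin{thm}\label{thm:conv}
For all $k,l\ge0$,
\begin{equation}\label{eq:conv}
\mu_{k+l}=\sum_j\Lambda_jE_{j,k}E_{j,l}.
\end{equation}
\end{thm}

\begin{proof}
By continuity we may assume that $AC\ne0$ and that no $\mu_n$ vanishes. The
rational function
\[
\varphi_j(z)=\frac{(1-z)(q-z)\cdots(q^{j-1}-z)}{(Cz;q)_j}
\]
vanishes at $1,q,\dots,q^{j-1}$ but not at $q^j$. So $\varphi_0,\dots,\varphi_k$
are linearly independent, and they form a basis of the space of functions
$f(z)/(Cz;q)_k$ with $f$ a polynomial of degree at most $k$. Hence there are
numbers $u_j(k)$, zero for $j>k$, such that
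\begin{equation}\label{eq:expand}
\frac{(Az;q)_k}{(Cz;q)_k}=\sum_ju_j(k)\varphi_j(z).
\end{equation}
Put $z=q^l$ and multiply by $\mu_l$. This gives
\begin{equation}\label{eq:uv}
\mu_{k+l}=\sum_ju_j(k)v_j(l),\qquad
v_j(l):=\mu_l\varphi_j(q^l)=q^{\binom j2}\frac{(q,A;q)_j}{(C;q)_{2j}}\,E_{j,l}.
\end{equation}

We claim that $u_j(k)=u_j(j)v_j(k)/v_j(j)$ for all $k$, and use induction on $j$.
By \eqref{eq:uv}, the equation $\mu_{k+j}=\mu_{j+k}$ reads
\[
\sum_{i\le j}u_i(k)v_i(j)=\sum_{i\le j}u_i(j)v_i(k).
\]
For $i<j$ the function $u_i$ is a multiple of $v_i$, so the terms with index $i$
cancel. What remains is the claim. Therefore $u_j(k)=u_j(j)E_{j,k}$, and
\eqref{eq:uv} becomes \eqref{eq:conv} with $u_j(j)v_j(j)$ in place of
$\Lambda_j$.

To find $u_j(j)$, take $k=j$ in \eqref{eq:expand}, multiply by $(Cz;q)_j$ and put
$z=q^{1-j}/C$. Only the last term survives, so
\[
u_j(j)=\prod_{i=0}^{j-1}\frac{Aq^i-Cq^{j-1}}{1-Cq^{i+j-1}}
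=\frac{A^jq^{\binom j2}(C/A;q)_j}{(Cq^{j-1};q)_j}.
\]
Thus $u_j(j)v_j(j)=\Lambda_j$.
\end{proof}

For fixed $w$, the numbers $(wq^i;q)_n$, $1/(q;q)_n$ and $1/(Cq^i;q)_n$ are
bounded uniformly in $i,n\ge0$. So the $E_{j,k}$ are bounded and
$\sum|\Lambda_j|<\infty$. Consequently, for any absolutely summable sequences
$\gamma_k$ and $\delta_l$,
\begin{equation}\label{eq:sum}
\sum_{k,l}\mu_{k+l}\gamma_k\delta_l
=\sum_j\Lambda_j\Bigl(\sum_kE_{j,k}\gamma_k\Bigr)\Bigl(\sum_lE_{j,l}\delta_l\Bigr).
\end{equation}

\begin{rem}\label{rem:credit}
After division by $\mu_k\mu_l$, identity \eqref{eq:conv} is Rogers' sum
\cite[(II.21)]{GR} for ${}_6W_5(C/q;C/A,q^{-k},q^{-l};q,Aq^{k+l})$. Expansions in
the functions $\varphi_j$ were studied by Carlitz \cite{Car} and Liu \cite{Liu},
who gave formulas for the coefficients. The induction above is the familiar fact
that the two triangular factors of a symmetric matrix are transposes of each
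other up to a diagonal matrix. Combining symmetry with interpolation to prove a
summation goes back to Dougall, see \cite[Section 5.1]{Bai}. The point here is
that symmetry makes it unnecessary to compute $u_j(k)$ for $k>j$. We have not
seen this derivation of \eqref{eq:conv} elsewhere.
\end{rem}

\section{Jacobi Polynomials}

In this section $a=\alpha+1$ and $c=\alpha+\beta+2$, where
$c\ne0,-1,-2,\dots$. Put $A=q^a$ and $C=q^c$ in the finite identity
\eqref{eq:conv} and let $q\to1^-$. We get
\[
\frac{(a)_{k+l}}{(c)_{k+l}}=\sum_j\frac{j!\,(a)_j(c-a)_j}{(c+j-1)_j(c)_{2j}}\,
\binom kj\frac{(a+j)_{k-j}}{(c+2j)_{k-j}}\,
\binom lj\frac{(a+j)_{l-j}}{(c+2j)_{l-j}}.
\]
Multiply by $t^ks^l/k!\,l!$ and sum over $k=j+m$ and $l=j+n$. There is an $M$
that bounds $|a+i|/|c+i'|$, $|c-a+i|/|c+i'|$ and $1/|c+i'|$ for all
$0\le i\le i'$. The terms are therefore dominated by
$(M^3|st|)^j(M|t|)^m(M|s|)^n/j!\,m!\,n!$, and the order of summation is
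immaterial. We have proved the following result, which is \cite[Theorem 3.1]{IZ}.

\begin{thm}\label{thm:kummer}
If $\alpha+\beta+2\ne0,-1,-2,\dots$, then for all $s,t\in\mathbb C$
\[
\begin{gathered}
\kum{\alpha+1}{\alpha+\beta+2}{t+s}
=\sum_{j=0}^\infty\frac{(\alpha+1)_j(\beta+1)_j}
{(\alpha+\beta+j+1)_j(\alpha+\beta+2)_{2j}}\frac{(ts)^j}{j!}\\
\times\kum{\alpha+j+1}{\alpha+\beta+2j+2}{t}\kum{\alpha+j+1}{\alpha+\beta+2j+2}{s}.
\end{gathered}
\]
\end{thm}

As noted in \cite{IZ}, this formula is due to Burchnall and Chaundy, and its case
$\alpha=\beta$ is the addition theorem for Bessel functions considered there.

\section{Little and Big $q$-Jacobi Polynomials}

From now on $A=aq$ and $C=abq^2\notin\{1,q^{-1},q^{-2},\dots\}$. Statements about
a functional assume, as in \cite{IZ}, that it is defined and regular. The
addition formulas do not need this assumption. We read $t^n(-s/t;q)_n$ as a
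polynomial in $s$ and $t$.

\subsection{Little $q$-Jacobi Polynomials}

Written as a sum, the little $q$-Jacobi functional is
\begin{equation}\label{eq:Llittle}
\LL(f)=\frac{(aq;q)_\infty}{(abq^2;q)_\infty}
\sum_{n=0}^\infty\frac{(bq;q)_n}{(q;q)_n}(aq)^nf(q^n).
\end{equation}
By \eqref{eq:qbin} we have $\LL(x^n)=\mu_n$. So \eqref{eq:conv} and Lemma
\ref{lem:gram}, with $p_k=r_k=x^k$, give $H_{j,k}=E_{j,k}$. Therefore
\begin{equation}\label{eq:Qlittle}
\begin{aligned}
Q_j(t;q)&=\sum_kE_{j,k}\frac{t^k}{(q;q)_k}
=\frac{t^j}{(q;q)_j}\ph{2}{1}{0,\ aq^{j+1}}{abq^{2j+2}}{t},\\
\widetilde Q_j(s;q)&=\sum_lE_{j,l}\frac{q^{\binom l2}s^l}{(q;q)_l}
=\frac{q^{\binom j2}s^j}{(q;q)_j}\ph{1}{1}{aq^{j+1}}{abq^{2j+2}}{-sq^j}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:little}
The functions attached to \eqref{eq:Llittle} are those in \eqref{eq:Qlittle}. For
$|t|<1$ and all $s$,
\[
\begin{gathered}
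\ph{2}{1}{aq,\ -s/t}{abq^2}{t}
=\sum_{j=0}^\infty\frac{q^{3\binom j2}(aq,bq;q)_j\,(qast)^j}
{(q,abq^{j+1};q)_j(abq^2;q)_{2j}}\\
\times\ph{2}{1}{0,\ aq^{j+1}}{abq^{2j+2}}{t}
\ph{1}{1}{aq^{j+1}}{abq^{2j+2}}{-sq^j}.
\end{gathered}
\]
\end{thm}

\begin{proof}
Take $\gamma_k=t^k/(q;q)_k$ and $\delta_l=q^{\binom l2}s^l/(q;q)_l$ in
\eqref{eq:sum}. On the left, collect the terms with $k+l=n$ by \eqref{eq:finbin}.
On the right, the inner sums are those in \eqref{eq:Qlittle}.
\end{proof}

\subsection{Big $q$-Jacobi Polynomials}

Let $c\ne0$, and put $B=abq/c$ and $D=cq$, so that $C=BD$. The big $q$-Jacobi
functional is
\begin{equation}\label{eq:Lbig}
\LL(f)=\kappa\int_{cq}^{aq}f(x)\frac{(x/a,x/c;q)_\infty}{(x,bx/c;q)_\infty}\,d_qx,
\end{equation}
where $\kappa$ is chosen to make $\LL(1)=1$. We use the bases
\[
p_k(x)=(x-A)(x-Aq)\cdots(x-Aq^{k-1}),\qquad r_l(x)=(x;q)_l,
\]
for which $\rho_l=(-1)^lq^{\binom l2}$. Their mixed moments are
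\begin{equation}\label{eq:mixed}
\LL(p_kr_l)=D^k(B;q)_k(D;q)_l\,\mu_{k+l}.
\end{equation}
For $k=0$ this is the quotient of the cases $\xi=q^l$ and $\xi=1$ of
\eqref{eq:AA}, with $y=cq$, $z=aq$ and $\eta=b/c$. The general case follows by
induction on $k$, because both sides satisfy
\[
q^lm_{k+1,l}+m_{k,l+1}=(1-Aq^{k+l})\,m_{k,l}.
\]
On the left this is the identity $q^l(x-Aq^k)+(1-xq^l)=1-Aq^{k+l}$. On the right
it is $q^lD(1-Bq^k)+(1-Dq^l)=1-Cq^{k+l}$.

By \eqref{eq:conv} and \eqref{eq:mixed}, Lemma \ref{lem:gram} applies with
$d_j=\Lambda_jD^j(B,D;q)_j$ and
\[
U_{j,k}=D^{k-j}(Bq^j;q)_{k-j}E_{j,k},\qquad V_{j,l}=(Dq^j;q)_{l-j}E_{j,l}.
\]
Moreover \eqref{eq:qbin} gives
\[
\frac1{(xt;q)_\infty}=\frac1{(At;q)_\infty}\sum_k\frac{p_k(x)t^k}{(q;q)_k},\qquad
(-xs;q)_\infty=(-s;q)_\infty\sum_l\frac{r_l(x)(-s)^l}{(q;q)_l}.
\]
Expand $p_k$ and $r_l$ by the lemma and take the coefficient of $P_j$. In view of
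\eqref{eq:Qdef}, the result is
\begin{equation}\label{eq:Qbig}
\begin{aligned}
Q_j(t;q)&=\frac{t^j}{(q;q)_j(aqt;q)_\infty}
\ph{2}{1}{aq^{j+1},\ abq^{j+1}/c}{abq^{2j+2}}{qct},\\
\widetilde Q_j(s;q)&=\frac{q^{\binom j2}s^j(-s;q)_\infty}{(q;q)_j}
\ph{2}{1}{aq^{j+1},\ cq^{j+1}}{abq^{2j+2}}{-s}.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:big}
The functions attached to \eqref{eq:Lbig} are those in \eqref{eq:Qbig}. The
addition formula \eqref{eq:main} holds for $|qct|<1$ and $|s|<1$.
\end{thm}

\begin{proof}
It remains to prove \eqref{eq:main}. In \eqref{eq:sum} take
\[
\gamma_k=\frac{(B;q)_k}{(q;q)_k}(Dt)^k,\qquad
\delta_l=\frac{(D;q)_l}{(q;q)_l}(-s)^l.
\]
The two inner sums are the two ${}_2\phi_1$ series in \eqref{eq:main}, multiplied
by $\gamma_j$ and $\delta_j$. Their coefficient $\Lambda_j\gamma_j\delta_j$ is the
coefficient in \eqref{eq:main}, since $AD=acq^2$ and $C/A=bq$. So the right-hand
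sides of \eqref{eq:sum} and \eqref{eq:main} agree.

The left-hand side of \eqref{eq:main} is
\[
\sum_{n=0}^\infty\frac{(A,B;q)_n}{(C;q)_n}\,D^n\,
\frac{t^n(-s/t;q)_n}{(q;q)_n}\,\frac{(-Aq^ns;q)_\infty}{(-s;q)_\infty}.
\]
Expand the last two factors by \eqref{eq:finbin} and \eqref{eq:qbin}. The
resulting triple series converges absolutely, by the bounds preceding
\eqref{eq:sum}. The coefficient of $(Dt)^k(-s)^l$ in it is
\[
\frac{(A;q)_{k+l}(B;q)_k}{(q,C;q)_k(q;q)_l}
\sum_{m=0}^l\gauss lm q^{\binom m2}(-D)^m\frac{(Bq^k;q)_m}{(Cq^k;q)_m}
=\mu_{k+l}\frac{(B;q)_k(D;q)_l}{(q;q)_k(q;q)_l},
\]
by \eqref{eq:chu}. So the left-hand sides agree as well.
\end{proof}

This is \cite[Theorem 4.3]{IZ}. The alternative ${}_2\phi_2$ form of
$\widetilde Q_j$ given there is the second line of \eqref{eq:Qbig} rewritten by
Jackson's transformation \cite[(III.4)]{GR},
\[
\ph{2}{1}{w,\ w'}{w''}{z}=\frac{(wz;q)_\infty}{(z;q)_\infty}
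\ph{2}{2}{w,\ w''/w'}{w'',\ wz}{w'z}.
\]

\begin{rem}\label{rem:big}
The double series $\sum\mu_{k+l}\gamma_k\delta_l$ in the last proof is Jackson's
basic Appell function $\Phi^{(1)}$. Thus \eqref{eq:main} is an expansion of the
kind studied in \cite{Jac}, combined with a reduction of $\Phi^{(1)}$ to a
${}_3\phi_2$. A reduction of this kind for general parameters is due to Andrews
\cite{And}. The use of mixed moments in two product bases, as in
\eqref{eq:mixed}, is Wilson's idea \cite{Wil}. Its connection with the Hankel
matrix $(\mu_{k+l})$ is noted in \cite{GITZ}.
\end{rem}

\end{document}
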